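# Celestial Correlators as Witten Diagrams: Any Spin, Any Local Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iacobacci, Sleight and Taronna showed that extrapolate celestial correlators of scalar fields with non-derivative couplings can be written as Witten diagrams in Euclidean AdS (EAdS). We extend this to fields in arbitrary finite-dimensional Lorentz representations with arbitrary local interactions, at every loop order. The proof replaces each Euclidean vertex integral by an integral over two complex copies of the future cone, and controls every exchange of limits. We then consider whether the conformal partial wave spectral density, which is meromorphic in perturbation theory, must remain so non-perturbatively. It need not: we construct a Wightman theory with a mass gap in which this density has a natural boundary.

## 1 Introduction

Boundary correlators in AdS/CFT are obtained by extrapolating bulk correlators to infinity. The hyperbolic slicing of de Boer and Solodukhin [1] suggests a counterpart in Minkowski space. This was formulated by Sleight and Taronna [2], who Mellin transform time-ordered correlators along the rays of a light cone. The resulting *celestial correlators* are conformally covariant, and one would like to know how much of AdS perturbation theory applies to them.

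Iacobacci, Sleight and Taronna [3] gave an answer for scalars with non-derivative couplings: each Feynman diagram is a continuous superposition of EAdS Witten diagrams of the same topology. Their argument continues the de Sitter slices to EAdS using the results of [4] (see also [5]). Later work obtained Mellin amplitudes, including those of scalar contact vertices with derivatives [6], and conformal partial wave expansions [7]. The recent analysis of celestial amplitudes in [8] also concerns scalars without derivative couplings. Results for spinning fields were announced in [6, 7], Dirac fields in the hyperbolic slicing were studied in [9], and gauge theory and gravity in de Sitter space were treated in [10]. To our knowledge, no general statement is available for celestial correlators with spin or derivative couplings.

Such couplings also make convergence a real issue. Consider a vertex with $l$ principal series legs and $k$ derivatives in $d+2$ dimensions. Its radial integrand behaves as $R^{d+1-k-ld/2}$ near the tip of the cone. The integral therefore fails to converge absolutely for marginal and irrelevant vertices, already for $\phi^4$ in four dimensions.

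We avoid the de Sitter slices altogether. Every Feynman integrand is a superposition of polynomials times Gaussians, and we show that Euclidean integrals of such functions equal integrals over two rotated copies of the future cone. This identity is insensitive to spin and derivatives. It is close in spirit to the equivalences between Euclidean and in-in perturbation theory found for de Sitter space in [11] and for the Rindler wedge in [12].

The Witten diagram representation has also prompted a non-perturbative question. Pacifico, Sleight and Taronna [7] found that the partial wave spectral density of scalar celestial correlators is meromorphic in perturbation theory. They left open whether this persists non-perturbatively, and proposed a bootstrap which assumes that it does.

The main results are:

- **Witten diagrams for all spins and all local interactions.** Every connected diagram with at least three external legs is given by equation (3.13). Each vertex becomes a local EAdS vertex. The rules of [3] are the special case of scalars without derivatives.
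- **A proof with controlled limits.** The regulated integrals converge absolutely, and the regulators preserve conformal symmetry and are removed in a specified order. This includes marginal and irrelevant couplings.
- **A negative answer to the question of [7].** The Wightman axioms and a mass gap do not imply that the spectral density is meromorphic. It can have a branch point or a natural boundary.

Throughout, all insertions lie on the future celestial sphere. Configurations involving both spheres are reached by analytic continuation in the invariants [2, 8], and we make no new claim about them.

Section 2 introduces the contour and proves the Gaussian identity. Section 3 applies it to Feynman diagrams. Section 4 gives examples and collects the rules. Section 5 treats the non-perturbative question. The estimates and the spectral representation of the propagator are in the appendices.

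## 2 Complexified hyperbolic slicing of Minkowski space

We work in $d+2$ dimensions with mostly plus signature and $d\ge2$, and set $h=d/2$. Let $\mathcal C$ be the open future cone. Its unit hyperboloid
$$H=\{\hat X\in\mathcal C:\ \hat X^2=-1\}$$
is EAdS$_{d+1}$. For two points of $H$ we write $\xi=-\hat X_1\cdot\hat X_2=\cosh\rho$. Points on the celestial sphere are future null vectors $Q_i$, with $Q_{ij}=-2Q_i\cdot Q_j>0$.

On complexified Minkowski space we use the volume form $dX=i\,dX^0\cdots dX^{d+1}$. It is Lebesgue measure on the Euclidean section $E$, where $X^0$ is imaginary. The usual vertex factor $-i\,d^{d+2}X$ is then $-dX$.

For $0\le\varphi\le\pi/4$, let $\Sigma_\varphi$ be the contour with two sheets $\sigma=\pm$ given by
$$X=-i\sigma R\hat X,\qquad R\in e^{i\sigma\varphi}(0,\infty),\qquad \hat X\in H. \tag{2.1}$$
We orient it so that
$$\int_{\Sigma_\varphi}dX=\sum_{\sigma=\pm}(-i\sigma)^{d+1}\int_0^{e^{i\sigma\varphi}\infty}dR\,R^{d+1}\int_Hd\hat X. \tag{2.2}$$
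In these coordinates
$$X^2=R^2,\qquad (X_1-X_2)^2=R_1^2+R_2^2-2\sigma_1\sigma_2R_1R_2\,\xi, \tag{2.3}$$
$$\partial_M=i\sigma D_M,\qquad D_M=\frac1R\nabla_M-\hat X_M\partial_R. \tag{2.4}$$
Here $\nabla_M$ is the gradient along $H$, acting on Cartesian components.

We abbreviate $\Sigma=\Sigma_{\pi/4}$, on which $X=e^{-i\sigma\pi/4}r\hat X$ with $r>0$. For points of $\Sigma$,
$$\operatorname{Re}X^2=0,\qquad \operatorname{Re}(X_1\cdot X_2)\le0. \tag{2.5}$$

**One vertex.** Let $\mathcal T$ be the open convex set of complex vectors $b$ with $\operatorname{Re}(e^{\pm i\pi/4}b)\in\mathcal C$ for both signs. It contains $\mathcal C$, and it is stable under adding non-negative multiples of points of $\Sigma$. We claim that for $A>0$ and $b\in\mathcal T$,
$$\int_\Sigma dX\,e^{-AX^2+2b\cdot X}=\Big(\frac\pi A\Big)^{h+1}e^{b^2/A}. \tag{2.6}$$

The integrand decays exponentially, so both sides are holomorphic in $\mathcal T$. By Lorentz invariance it suffices to take $b=(\beta,\vec0)$ with $\beta>0$. Write $X=T(1,\vec u)$ with $|\vec u|<1$. The left side becomes
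$$i\int_\gamma dT\,e^{AT^2-2\beta T}\;T^{d+1}\!\int_{|\vec u|<1}d^{d+1}u\,e^{-AT^2\vec u^2},$$
where $\gamma$ runs from $e^{i\pi/4}\infty$ through $0$ to $e^{-i\pi/4}\infty$. For $|\arg T|\le\pi/4$,
$$T^{d+1}\!\int_{|\vec u|<1}d^{d+1}u\,e^{-AT^2\vec u^2}=\Big(\frac\pi A\Big)^{\frac{d+1}2}-\frac{\operatorname{vol}S^d}{2}\,e^{-AT^2}\int_0^\infty dv\,(T^2+v)^{\frac{d-1}2}e^{-Av}.$$

The second term contributes $e^{-2\beta T}$ times a function that is holomorphic and polynomially bounded in this sector. It drops out when $\gamma$ is closed to the right. In the first term we open $\gamma$ onto the imaginary axis, where the $T$ integral gives $\sqrt{\pi/A}\,e^{-\beta^2/A}$. This proves (2.6).

**Many vertices.** Let $A_{vw}$ be a real positive definite $p\times p$ matrix with non-positive off-diagonal entries, and let $b_v\in\mathcal C$. For every polynomial $\mathcal P$,
$$\int_{\Sigma^p}\prod_vdX_v\,\mathcal P\,e^{-\sum A_{vw}X_v\cdot X_w+2\sum b_v\cdot X_v}=\int_{E^p}\prod_vdX_v\,\mathcal P\,e^{-\sum A_{vw}X_v\cdot X_w+2\sum b_v\cdot X_v}. \tag{2.7}$$

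The left side converges absolutely by (2.5). Take $\mathcal P=1$ and integrate over $X_1$. Its source $b_1-\sum_{w>1}A_{1w}X_w$ lies in $\mathcal T$, so (2.6) applies. On both sides we are left with a Gaussian in $p-1$ points, with
$$A'_{vw}=A_{vw}-\frac{A_{v1}A_{1w}}{A_{11}},\qquad b'_v=b_v-\frac{A_{v1}}{A_{11}}\,b_1.$$
These data satisfy the same hypotheses, so induction proves (2.7) for $\mathcal P=1$. Differentiating in the $b_v$ gives the general case.

## 3 Celestial correlation functions

For a field $\phi^A$ in a finite-dimensional representation of $\mathrm{Spin}(1,d+1)$, the celestial operator of [2] is
$$\mathcal O^A_\Delta(Q)=\int_0^\infty\frac{dt}t\,t^\Delta\,\phi^A(tQ). \tag{3.1}$$
We keep the Lorentz index, from which conformal primaries are obtained by differential operators. For a vector, for instance, $Q\cdot\mathcal O_\Delta$ is a scalar of dimension $\Delta-1$. The combination $Z\cdot\mathcal O_\Delta+(\Delta-1)^{-1}Z\cdot\partial_Q(Q\cdot\mathcal O_\Delta)$, with $Z\cdot Q=0$, is invariant under $Z\to Z+Q$ and is a spin one primary.

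The Mellin transform of a correlator $F(t_1Q_1,\dots,t_nQ_n)$ need not converge for any $\Delta_i$. It always defines a distribution $C$ in these variables. For smooth $f$ with compact support in $(0,\infty)^n$, set
$$\langle C,\tilde f\rangle=\int\prod_i\frac{dt_i}{t_i}\,f(t)\,F(t_iQ_i),\qquad \tilde f(\Delta)=\int\prod_i\frac{dt_i}{t_i}\,t_i^{-\Delta_i}f(t). \tag{3.2}$$
When the Mellin transform converges absolutely on some vertical contour, this pairing equals $\int\prod_i\frac{d\Delta_i}{2\pi i}\,\tilde f\,C$ along that contour.

### 3.1 Feynman rules and regulators

We allow any theory with the following two properties. Its propagators are covariant polynomials in $\partial$ acting on the scalar propagator
$$G_m(x)=\frac1{4\pi^{h+1}}\int_0^\infty d\alpha\,\alpha^{h-1}e^{-m^2/4\alpha-\alpha x},\qquad x=(X-Y)^2.$$
Its vertices are Lorentz invariant polynomials in the fields and their derivatives. Fermions, ghosts, counterterms and parity-odd couplings are all allowed.

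We move the numerator of each propagator into an adjacent vertex, and split vertices according to their number of derivatives. A diagram is then a finite sum of terms with integrand
$$\mathcal I_\Gamma=\prod_v\mathcal V_v(\partial)\prod_eG_e(x_e). \tag{3.3}$$
Here $x_e$ is the squared length of line $e$, and $\mathcal V_v$ is homogeneous of degree $k_v$ in derivatives acting on the line ends at $v$. Indices are contracted along internal lines. A line from a vertex to itself is a constant and is absorbed into $\mathcal V_v$.

All lines, including external ones, carry the Pauli–Villars regulator
$$G(x)=\int_0^\infty d\alpha\,w(\alpha)e^{-\alpha x},\qquad w(\alpha)=\frac{\alpha^{h-1}e^{-m^2/4\alpha}}{4\pi^{h+1}}\big(1-e^{-\Lambda^2/4\alpha}\big)^N. \tag{3.4}$$
Equivalently, $G=\sum_j(-1)^j\binom NjG_{m_j}$ with $m_j^2=m^2+j\Lambda^2$. We denote this sum, taken for every line, by $\sum_{\rm PV}$.

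We prove our identity at every $\Lambda$ and for all positive masses. It therefore passes to renormalised correlators as $\Lambda\to\infty$. It also passes to massless fields, such as gluons and gravitons in Feynman-type gauges, whenever the Feynman diagram has a limit as $m\to0$.

To control the tip of the cone and large radii, we insert at each vertex the factor $g_\epsilon(X_v^2)$, where
$$g_\epsilon(x)=\Big[\frac{x}{(x+\epsilon)(1+\epsilon x)}\Big]^N=\int_{[0,\infty)}d\omega_\epsilon(\beta)\,e^{-\beta x}. \tag{3.5}$$
The signed measure $\omega_\epsilon$ has total variation at most $2^N$. Indeed, $x/(x+\epsilon)=1-\epsilon/(x+\epsilon)$, and both $\epsilon/(x+\epsilon)$ and $1/(1+\epsilon x)$ are Laplace transforms of probability measures.

Let $\Gamma$ be connected, with $p$ vertices and $n\ge3$ external points $Y_i=t_iQ_i$ on distinct rays. Define
$$Z(\alpha,\beta)=\int_{E^p}\prod_v\big(-dX_v\,e^{-\beta_vX_v^2}\big)\prod_v\mathcal V_v(\partial)\prod_ee^{-\alpha_ex_e},$$
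$$F_\Gamma=\int\prod_ed\alpha_e\,w_e\;Z(\alpha,0),\qquad F^\epsilon_\Gamma=\int\prod_ed\alpha_e\,w_e\int\prod_vd\omega_\epsilon(\beta_v)\;Z(\alpha,\beta). \tag{3.6}$$

The function $F_\Gamma$ is the usual time-ordered diagram. For general external points, $Z(\alpha,0)$ is a polynomial times $\exp[-\sum c_{ij}(Y_i-Y_j)^2]$ with $c_{ij}\ge0$. Our points are mutually spacelike, so $\operatorname{Re}(Y_i-Y_j)^2$ stays positive throughout the Wick rotation. Appendix A shows that
$$F_\Gamma^\epsilon\to F_\Gamma\quad\text{as }\epsilon\to0,\ \text{boundedly on compact sets of }t_i. \tag{3.7}$$

Let $s_i$ be the largest boost weight of the $i$th external field. It equals $s$ for a symmetric tensor of rank $s$ and $\frac12$ for a Dirac field. Put $S=\sum_is_i$ and $\delta_i=\operatorname{Re}\Delta_i$, and choose
$$\delta_i>0,\qquad \sum_i\delta_i-S>\max(d,2\delta_1,\dots,2\delta_n). \tag{3.8}$$
For $n\ge3$, these conditions hold when the $\delta_i$ are equal and large. From now on $N$ is taken sufficiently large, depending on $\Gamma$ and the $\delta_i$.

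### 3.2 Moving the vertices to the future cone

Since $Y_i^2=0$, the exponent in $Z$ has the form appearing in (2.7). The matrix $A$ is the weighted Laplacian of the internal graph plus the diagonal entries $\beta_v+\sum_{i\text{ at }v}\alpha_i$. It is positive definite, with non-positive off-diagonal entries. The sources are $b_v=\sum_{i\text{ at }v}\alpha_iY_i$, which lie in the closure of $\mathcal C$.

Shift each $b_v$ by $\kappa(1,\vec0)$ with $\kappa>0$, and apply (2.7). On $\Sigma$ every $x_e$ has non-negative real part, and the shift supplies exponential damping. We may therefore perform the $\alpha$ and $\beta$ integrals first. The bounds (A.1) and (A.2) allow us to send $\kappa\to0$ on both sides, giving
$$F^\epsilon_\Gamma=\int_{\Sigma^p}\prod_v\big(-dX_v\,g_\epsilon(X_v^2)\big)\,\mathcal I_\Gamma. \tag{3.9}$$

By (A.2), this integral converges absolutely, jointly with the Mellin integrals over the $t_i$. We call its Mellin transform $C^\epsilon_\Gamma$. The past cone and the de Sitter region play no role in (3.9).

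### 3.3 Reformulation in Euclidean AdS

We use the notation
$$K^{\rm AdS}_\Delta(\hat X,Q)=(-2\hat X\cdot Q)^{-\Delta},\qquad \mathcal K_\Delta(R)=R^{-h}K_{\Delta-h}(mR),$$
where $K_\nu$ is the modified Bessel function and $m$ is the mass of the line in question. The scalar bulk-to-bulk propagator $G^{\rm AdS}_\Delta$ is given in (B.1).

**External lines.** Performing the $t$ integral and then the $\alpha$ integral gives the kernel of [2]. On the two sheets it reads
$$\int_0^\infty\frac{dt}t\,t^\Delta\,G_m\big((X-tQ)^2\big)=e^{i\pi\sigma\Delta/2}\,B_\Delta\,\mathcal K_\Delta(R)\,K^{\rm AdS}_\Delta(\hat X,Q), \tag{3.10}$$
$$B_\Delta=\frac{\Gamma(\Delta)}{2\pi^{h+1}}\Big(\frac m2\Big)^{h-\Delta}.$$
The calculation is direct for $0<\varphi<\pi/4$ and extends to $\Sigma$ by analyticity.

**Internal lines.** Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Multiply each internal line by $\chi(\xi/L)$, before the vertex derivatives act. By (A.2), the original integral is recovered as $L\to\infty$.

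At fixed $L$ we can rotate $\Sigma$ to $\Sigma_0$ (appendix A). All the $R_v$ are then real. A line with both ends on sheet $\sigma$ is evaluated at $x-i\sigma0$.

Next, replace $\xi$ by $\xi+as$ in each internal propagator, and average over $s$ with a smooth weight $\eta(s)$ of unit integral supported in $[1,2]$. This step is undone by $a\to0$. The corresponding EAdS propagator is
$$G^{a,L}_\Delta(\xi)=\chi(\xi/L)\int ds\,\eta(s)\,G^{\rm AdS}_\Delta(\xi+as).$$
It has invariant ultraviolet and infrared cutoffs, the first being a smooth variant of the cutoff in [13]. Appendix B shows that the regulated internal line equals
$$\sum_{\rm PV}\int_{-\infty}^\infty\frac{i\nu\,d\nu}{\pi^2}\;e^{i\pi(\sigma_1+\sigma_2)\Delta/2}\,\mathcal K_\Delta(R_1)\,\mathcal K_\Delta(R_2)\,G^{a,L}_\Delta(\xi),\qquad\Delta=h+i\nu. \tag{3.11}$$
This integral and its derivatives converge absolutely, with bounds that allow the $\nu$ integrals to be done last.

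**Vertices.** The sheet labels now occur only in phases. At a vertex with $k$ derivatives and legs of dimensions $\Delta_1,\dots,\Delta_l$, equations (2.2), (2.4), (3.10) and (3.11) give
$$\sum_{\sigma=\pm}(-i\sigma)^{d+1}(i\sigma)^k\,e^{i\pi\sigma\sum_j\Delta_j/2}=2\sin\Big[\frac\pi2\Big(\sum_j\Delta_j+k-d\Big)\Big].$$
The vertex therefore acts on fields $\Phi_j$ on $H$ as
$$\mathcal U[\Phi_1,\dots,\Phi_l]=2\sin\Big[\frac\pi2\Big(\sum_j\Delta_j+k-d\Big)\Big]\int_0^\infty dR\,R^{d+1}g_\epsilon(R^2)\;\mathcal V(D)\big[\mathcal K_{\Delta_1}\Phi_1,\dots,\mathcal K_{\Delta_l}\Phi_l\big]. \tag{3.12}$$
Expanding each $D_M$ shows that $\mathcal U$ is a finite sum of local, invariant EAdS vertices with at most $k$ derivatives. Their coefficients are one-dimensional integrals of Bessel functions.

Collecting these steps, we have proved the following.

**Theorem 1.** *Let $\Gamma$ be a connected diagram of the form (3.3) with $n\ge3$ external legs, in any Lorentz representations and at any loop order. Under (3.8), and for $N$ sufficiently large,*
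$$C^\epsilon_\Gamma(\Delta_i,Q_i)=\lim_{L\to\infty}\lim_{a\to0}\ \sum_{\rm PV}\ \prod_iB_{\Delta_i}\int\prod_{e\ \rm internal}\frac{i\nu_e\,d\nu_e}{\pi^2}\ W_\Gamma, \tag{3.13}$$
*where $W_\Gamma$ is the EAdS Witten diagram with the same graph,*
$$W_\Gamma=\int_{H^p}\prod_v\big(-d\hat X_v\big)\prod_v\mathcal U_v\ \prod_iK^{\rm AdS}_{\Delta_i}\prod_{e\ \rm internal}G^{a,L}_{h+i\nu_e}.$$
*All integrals converge absolutely. The celestial diagram is $\lim_{\epsilon\to0}C^\epsilon_\Gamma$, in the sense of (3.2).*

The last statement follows from (3.7). The order of limits matters: for marginal or irrelevant vertices, $\epsilon$ cannot in general be set to zero inside the $\nu$ integrals.

The fields in $W_\Gamma$ are functions on $H$ with values in a Lorentz representation, as in the tractor and weight-shifting formalisms [14]. Decomposing them under the stabiliser $\mathrm{Spin}(d+1)$ of $\hat X$ gives finitely many ordinary EAdS tensor or spinor fields. For example, write a vector as $\Phi^M=A^M+\hat X^M\psi$ with $A$ tangent to $H$. The componentwise Laplacian then acts as
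$$(A,\psi)\mapsto\big((\nabla^2+1)A+2\nabla\psi,\ (\nabla^2+d+1)\psi+2\nabla\cdot A\big),$$
where on the right $\nabla$ is the Levi-Civita connection. The eigenvalue $\Delta(\Delta-d)$ describes a spin one field of dimension $\Delta$ together with scalars of dimensions $\Delta\pm1$.

## 4 Perturbative calculations

This section illustrates (3.13) and suppresses the regulators. For scalars with $k=0$, the vertex (3.12) is a sine times an integral of Bessel functions. This reproduces the rules of [3], up to normalisations and the sign per vertex that we keep in $W_\Gamma$.

### 4.1 Contact diagrams

Take $\mathcal V=\partial\phi_1\cdot\partial\phi_2\,\phi_3\cdots\phi_n$. We need the identities
$$Df_1\cdot Df_2=R^{-2}\,\nabla f_1\cdot\nabla f_2-\partial_Rf_1\,\partial_Rf_2,$$
$$\nabla K^{\rm AdS}_{\Delta_1}\cdot\nabla K^{\rm AdS}_{\Delta_2}=\Delta_1\Delta_2\big(K^{\rm AdS}_{\Delta_1}K^{\rm AdS}_{\Delta_2}-2Q_{12}K^{\rm AdS}_{\Delta_1+1}K^{\rm AdS}_{\Delta_2+1}\big).$$

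In the Mellin representation of contact Witten diagrams [15], the second expression becomes $\Delta_1\Delta_2-(\sum_i\Delta_i-d)\,\delta_{12}$, where $\delta_{12}$ is the Mellin variable conjugate to $Q_{12}$. Write each $\mathcal K_{\Delta_i}$ as a Mellin–Barnes integral over powers $R^{-\Delta_i-2u_i}$. The radial derivatives then give $(\Delta_1+2u_1)(\Delta_2+2u_2)R^{-2}$. Finally, $k=2$ reverses the sign of the sine.

Relative to the vertex without derivatives, the integrand is therefore multiplied by
$$\frac2{R^2}\Big[2u_1u_2+u_1\Delta_2+u_2\Delta_1+\frac12\Big(\sum_i\Delta_i-d\Big)\delta_{12}\Big]. \tag{4.1}$$
This is the polynomial in equation (2.32) of [6], which was obtained by direct integration over Minkowski space.

### 4.2 Four-point exchange of a spinning field

Let a symmetric traceless field of rank $s$ couple to the currents $\phi_1\partial_{M_1}\cdots\partial_{M_s}\phi_2$ and $\phi_3\partial_{M_1}\cdots\partial_{M_s}\phi_4$. We extract the part of the exchange with the highest EAdS spin, which is carried by tangent, transverse, traceless tensors.

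Derivative and trace terms in the numerator of the propagator lower the rank of the currents, so they do not contribute to this part. On such tensors the componentwise Laplacian is $\nabla^2+s$. Hence $G^{\rm AdS}_\Delta$ acts on them as the standard spin $s$ propagator of dimension $\Delta$ [16]. Moreover, $R$ is constant along null directions tangent to $H$, so on this part $D^s$ reduces to $R^{-s}\nabla^s$.

Up to exchanges of spin lower than $s$, the diagram is therefore
$$\prod_iB_{\Delta_i}\int\frac{i\nu\,d\nu}{\pi^2}\,\lambda_{12}\,\lambda_{34}\,W_{\Delta,s},\qquad\Delta=h+i\nu, \tag{4.2}$$
$$\lambda_{ij}=2\sin\Big[\frac\pi2(\Delta_i+\Delta_j+\Delta+s-d)\Big]\int_0^\infty dR\,R^{d+1-s}\,\mathcal K_{\Delta_i}\mathcal K_{\Delta_j}\mathcal K_\Delta.$$
Here $W_{\Delta,s}$ is the spin $s$ exchange Witten diagram with currents $\Phi_i\nabla^s\Phi_j$. The shift of the sine by the spin is the one known for de Sitter three-point couplings [4].

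### 4.3 Rules for arbitrary spin and derivative couplings

After moving propagator numerators into the vertices, any diagram is converted as follows.

- *External lines:* write $B_{\Delta_i}K^{\rm AdS}_{\Delta_i}$ and leave the Lorentz index free.
- *Internal lines:* write $G^{\rm AdS}_{h+i\nu}$ and contract the Lorentz indices as in flat space.
- *Internal points:* replace $\partial_M$ by $D_M$, form the vertex (3.12), and integrate with $-d\hat X$ over EAdS.
- Integrate each spectral parameter with the measure $i\nu\,d\nu/\pi^2$.

Symmetry factors and fermionic signs are those of the original diagram.

## 5 Källén–Lehmann densities and the partial wave expansion

In [3], the Mellin transform of a Källén–Lehmann density was shown to be meromorphic when the density has an asymptotic expansion in powers and integer powers of logarithms. The axioms do not guarantee such an expansion. We now show that this Mellin transform can enter the four-point spectral density at an argument that depends on the exchanged dimension.

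### 5.1 An exactly solvable four-point function

Write $\hat G(z)=\int_0^\infty dx\,x^{z-1}G(x)$. For the free propagator,
$$\hat G_m(z)=\frac{\Gamma(z)\Gamma(z-h)}{4\pi^{h+1}}\Big(\frac{m^2}4\Big)^{h-z}.$$
Define the polynomial $\sum_jc_jy^j=\prod_{z_*}(1-2^{z_*}y)$. The product runs over the poles $z_*\ge-1$ of $\hat G_m$, counted with multiplicity. For a finite positive measure $\mu$ on $[1,\infty)$, set
$$\mathcal G_0(x)=\sum_jc_j\,G_m(2^jx),\qquad \mathcal G_1(x)=\int d\mu(\lambda)\,\mathcal G_0(\lambda x). \tag{5.1}$$

The poles with $\operatorname{Re}z>-1$ cancel exactly in $\hat{\mathcal G}_0(z)=\hat G_m(z)\sum_jc_j2^{-jz}$. Thus $\hat{\mathcal G}_0$ is holomorphic in this half-plane and decays exponentially in vertical strips. Its defining integral converges absolutely there, and $\hat{\mathcal G}_0(0)\ne0$. For $\operatorname{Re}z\ge0$,
$$\hat{\mathcal G}_1(z)=\hat\mu(z)\,\hat{\mathcal G}_0(z),\qquad\hat\mu(z)=\int d\mu(\lambda)\,\lambda^{-z}.$$

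Since $G_m(\lambda x)=\lambda^{-h}G_{m\sqrt\lambda}(x)$, both functions in (5.1) have Källén–Lehmann representations with finite signed measures supported in $[m^2,\infty)$. Any such function is an off-diagonal two-point function in a unitary theory. To see this, split the measure as $\varrho_+-\varrho_-$, and take independent generalised free fields [17] $\psi_\pm$ with the positive measures $\varrho_\pm$. Then $\psi_++\psi_-$ and $\psi_+-\psi_-$ have the required mixed correlator.

Choose an independent pair $(\psi_{ij},\psi_{ji})$ of this kind for each $ij\in\{12,23,34,14,24\}$. Let the mixed correlator be $\mathcal G_1$ for $12$ and $\mathcal G_0$ for the other four pairs. The products $\phi_i=\prod_j\psi_{ij}$ of independent fields are Hermitian scalar Wightman fields in a theory with a mass gap. At spacelike separation their exact four-point function is
$$\langle\phi_1\phi_2\phi_3\phi_4\rangle=\mathcal G_1(x_{12})\,\mathcal G_0(x_{23})\,\mathcal G_0(x_{34})\,\mathcal G_0(x_{14})\,\mathcal G_0(x_{24}). \tag{5.2}$$
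On the cone, $x_{ij}=t_it_jQ_{ij}$.

Take all $\Delta_i=h$, which lies on the principal series. Insert the inverse Mellin transform of $\mathcal G_0(x_{34})$ along $\operatorname{Re}z=c$, where $0<c<\min(h/2,1)$, and use
$$(t_1t_2t_3t_4)^h(t_3t_4)^{-z}=(t_1t_2)^z(t_1t_4)^{h-z}(t_2t_3)^{h-z}.$$
The logarithms of $t_1t_2$, $t_1t_4$, $t_2t_3$ and $t_2t_4$ are independent variables, with Jacobian $2$. The four Mellin integrals therefore factorise and converge absolutely. The celestial correlator is
$$C=\int_{c-i\infty}^{c+i\infty}\frac{dz}{2\pi i}\,\Psi(z)\,(Q_{12}Q_{34})^{-z}(Q_{14}Q_{23})^{z-h}, \tag{5.3}$$
$$\Psi(z)=\tfrac12\,\hat{\mathcal G}_0(0)\,\hat\mu(z)\,\hat{\mathcal G}_0(z)^2\,\hat{\mathcal G}_0(h-z)^2.$$

This correlator is square integrable. Indeed, $C=(Q_{12}Q_{34})^{-h}f(w)$ with $w=Q_{12}Q_{34}/(Q_{14}Q_{23})$. Moving the contour shows that $f$ is bounded and is $O(w^{h-c})$. Placing the four points at $0,\vec x,\vec e,\infty$, with $\vec e$ a unit vector, the squared norm is proportional to
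$$\int d^dx\,|\vec x|^{-2d}\,\Big|f\Big(\frac{\vec x^{\,2}}{(\vec x-\vec e)^2}\Big)\Big|^2<\infty.$$
Hence $C$ has a conformal partial wave expansion.

### 5.2 The spectral density

Up to a non-zero meromorphic kinematic factor, the spin zero density in the $12|34$ channel is the pairing [18]
$$I(\Delta)=\int\frac{d^dx_1\cdots d^dx_5}{\operatorname{vol}SO(1,d+1)}\;C\;\,T_\Delta(1,2,5)\,T_{d-\Delta}(3,4,5),\qquad\operatorname{Re}\Delta=h,$$
where $T_\Delta(1,2,5)=Q_{12}^{\Delta/2-h}(Q_{15}Q_{25})^{-\Delta/2}$ and $Q_{ij}=|\vec x_i-\vec x_j|^2$.

Fix the points $2,4,5$ and set $\Delta=h+2\omega$. Under the $z$ integral, each of the points $1$ and $3$ is joined only to $2$, $4$ and $5$. The exponents are
$$(a_1,a_2,a_3)=\Big(\frac h2+z\mp\omega,\ \ h-z,\ \ \frac h2\pm\omega\Big),$$
with the upper signs for point $1$. They sum to $d$ and have real parts in $(0,h)$. Both integrals therefore converge absolutely. By the star-triangle relation [19], each gives the coefficient $\pi^h\prod_j\Gamma(h-a_j)/\Gamma(a_j)$. Up to a constant,
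$$I=\int_{c-i\infty}^{c+i\infty}\frac{dz}{2\pi i}\,\Psi(z)\,\frac{\Gamma(z)^2}{\Gamma(h-z)^2}\,\frac{\Gamma(\frac h2-z+\omega)\,\Gamma(\frac h2-z-\omega)}{\Gamma(\frac h2+z+\omega)\,\Gamma(\frac h2+z-\omega)}. \tag{5.4}$$

Now increase $\operatorname{Re}\omega$. At $\operatorname{Re}\omega=h/2-c$, the pole at $z_0=h/2-\omega=(d-\Delta)/2$ crosses the contour. For $d-2c<\operatorname{Re}\Delta<d$, the continuation is
$$I(\Delta)=I_{\rm reg}(\Delta)+\Psi(z_0)\,\frac{\Gamma(z_0)^2}{\Gamma(h-z_0)^2}\,\frac{\Gamma(\Delta-h)}{\Gamma(h)\,\Gamma(d-\Delta)}. \tag{5.5}$$

Here $I_{\rm reg}$ is the integral along the original straight contour. It is holomorphic for $d-2c<\operatorname{Re}\Delta<d-2c+2$, a strip that contains the line $\operatorname{Re}\Delta=d$. The second term is $\hat\mu(z_0)$ times a meromorphic function that is not identically zero. This proves the following.

**Theorem 2.** *For the Wightman theory (5.2), the spin zero spectral density continues meromorphically across a point $\Delta$ with $\operatorname{Re}\Delta=d$ if and only if $\hat\mu$ continues meromorphically across $(d-\Delta)/2$.*

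### 5.3 Examples

**A branch point.** Take $d\mu=d\lambda/[\lambda(1+\log\lambda)^2]$. Then $\hat\mu(z)=1+z\log z+O(z)$, and the spectral density has a logarithmic branch point at $\Delta=d$.

**A natural boundary.** Let $\mu$ have weight $2^{-j}$ at $\lambda=e^{j!}$ for each $j\ge1$. Then
$$\hat\mu(z)=\sum_{j\ge1}2^{-j}\,(e^{-z})^{j!}.$$
As a power series in $e^{-z}$ this has radius of convergence one. By Hadamard's gap theorem, the unit circle is its natural boundary. The spectral density therefore cannot be continued across any part of the line $\operatorname{Re}\Delta=d$. In this example there are only finitely many particle species below any given mass.

These theories have trivial scattering, so they do not decide what happens in a particular interacting model. They do show that the meromorphy assumed in the bootstrap of [7] does not follow from locality, unitarity, Poincaré invariance and a mass gap.

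## A Convergence estimates

Constants below may depend on $\epsilon$, $\Lambda$ and $N$, except where uniformity is stated. All exponents are independent of $N$.

**Schwinger integrals.** The Gaussian integral in (3.6) equals $(\det A)^{-h-1}\exp[\sum(A^{-1})_{vw}\,b_v\cdot b_w]$ times a polynomial in $\alpha$, $Y$, $b$ and $A^{-1}$. The entries of $A^{-1}$ are non-negative and $b_v\cdot b_w\le0$, so the exponential is at most one. Since $\Gamma$ is connected, the least eigenvalue of $A$ is bounded below by a constant times $\min_e\alpha_e$. Thus, for some $q$,
$$|Z|\le{\rm const}\,\prod_e(\alpha_e+\alpha_e^{-1})^q. \tag{A.1}$$
This holds uniformly for $\beta_v\ge0$, for $0\le\kappa\le1$, and for $Y_i$ in compact sets. For large $N$ the bound is integrable against $\prod_ew_e$.

At fixed $\alpha$, the $\beta$ integrals insert $\prod_vg_\epsilon(X_v^2)$ into a convergent Gaussian integral over $E^p$. There $0\le g_\epsilon\le1$ and $g_\epsilon\to1$ almost everywhere, so the result tends to $Z(\alpha,0)$. The total variation of $\omega_\epsilon$ is bounded uniformly in $\epsilon$. Dominated convergence in $\alpha$ then proves (3.7).

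**Integrals over $\Sigma$.** The Pauli–Villars sum cancels the non-analytic terms of $G_m$ at $x=0$ below order $x^{N-h}\log x$. For large $N$, all required derivatives of $G$ are therefore bounded and continuous on the plane cut along the negative axis, including the edges of the cut. For $\operatorname{Re}x\ge0$ they decay faster than any power. On $\Sigma$ we have
$$\xi\le(1+|x|)\,\frac{1+r_1^2+r_2^2}{2r_1r_2}\quad\text{(internal lines)},\qquad |x|\ge\frac{t\,r\,(-2\hat X\cdot Q)}{\sqrt2}\quad\text{(external lines)}.$$

Pick one vertex $\hat X_*$. Set $y_i=-2\hat X_*\cdot Q_i$, and let $\Xi=\prod_e\xi_e$ be the product over internal lines. In the rest frame of $\hat X_*$, the triangle inequality on $H$ bounds the components of each $\hat X_v$ by a constant times $\Xi$. It gives the same bound for $-2\hat X_v\cdot Q_i/y_i$ and for its inverse. The components of $t_iQ_i$ are at most $t_iy_i$.

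The polynomial factors produced by the vertices are thus absorbed by the decay of $G$, at the cost of powers of $r_v+r_v^{-1}$. Boosting back to the original frame costs a factor $(\hat X_*^0)^S$. Hence
$$|\mathcal I_\Gamma|\le{\rm const}\,\prod_v(r_v+r_v^{-1})^{q}\;(\hat X_*^0)^S\;\Xi^{-d-1}\prod_i(1+t_iy_i)^{-\delta_i-1}. \tag{A.2}$$
The same bound holds with the factors $\chi(\xi_e/L)$ inserted, uniformly in $L\ge1$.

The radial integrals converge because $|g_\epsilon(R^2)|\le{\rm const}\,(r+r^{-1})^{-2N}$. The vertices other than $\hat X_*$ can be integrated along a spanning tree, since $\xi^{-d-1}$ is integrable on $H$. Both at fixed $t_i$ and after the Mellin integrals, what remains is bounded by a multiple of
$$\int_Hd\hat X\,(\hat X^0)^S\prod_iy_i^{-\delta_i}.$$
In Poincaré coordinates $(u,\vec x)$ centred on $Q_j$, this behaves as
$$\int du\,d^dx\;u^{\sum_i\delta_i-S-d-1}\,(u^2+\vec x^{\,2})^{-\delta_j}.$$
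It converges near $Q_j$, and near the rest of the boundary, under (3.8).

**Rotation to $\Sigma_0$.** Fix $L$, the signs $\sigma_v$ and the points $\hat X_v$, and use (3.10) for the external lines. Put $R_v=\zeta_{\sigma_v}r_v$ with $0<\pm\arg\zeta_\pm\le\pi/4$.

By (2.3), a line joining opposite sheets has $\operatorname{Re}x>0$. A line within one sheet has $x$ equal to $\zeta_\sigma^2$ times a real number. No line therefore crosses the cut. Apart from the factors $g_\epsilon$, the integrand is bounded by fixed powers of $r_v+r_v^{-1}$.

The radial integral is thus holomorphic in $\zeta_\pm$ and continuous up to the boundaries of the sectors. It is invariant under positive rescalings of each $\zeta_\pm$, so it is constant. As $\arg\zeta_\sigma\to0$, a negative $x$ is approached as $x-i\sigma0$.

On $\Sigma_0$, the cutoff $L$ keeps all vertices within a bounded distance of $\hat X_*$. The integrand is dominated by $(\hat X_*^0)^S\prod_iy_i^{-\delta_i}$ times an integrable function of the $R_v$, uniformly for $a\le1$. This justifies the limit $a\to0$.

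## B Spectral representation of the propagator

The EAdS propagator has the series
$$G^{\rm AdS}_\Delta=\frac1{2\pi^h}\sum_{j\ge0}\frac{(h)_j}{j!}\,\frac{\Gamma(\Delta+j)}{\Gamma(\Delta-h+1+j)}\,e^{-(\Delta+2j)\rho},\qquad\operatorname{Re}\rho>0. \tag{B.1}$$
The harmonic functions are $\Omega_\nu=\frac{i\nu}{2\pi}(G^{\rm AdS}_{h+i\nu}-G^{\rm AdS}_{h-i\nu})$. In terms of them, the spherical transform on $H$ [15] gives
$$e^{-z\xi}=2\Big(\frac{2\pi}z\Big)^h\int d\nu\,K_{i\nu}(z)\,\Omega_\nu(\xi),\qquad z>0.$$

Insert this into the Schwinger representation of $G_m$, with $z=2\alpha R_1R_2$. The $\alpha$ integral is Macdonald's formula
$$K_{i\nu}(u)K_{i\nu}(v)=\frac12\int_0^\infty\frac{ds}s\,e^{-\frac s2-\frac{u^2+v^2}{2s}}\,K_{i\nu}\Big(\frac{uv}s\Big).$$
For $R_1,R_2,\rho>0$ we obtain the radial reduction of [3]:
$$G_m\big(R_1^2+R_2^2+2R_1R_2\cosh\rho\big)=\int\frac{i\nu\,d\nu}{\pi^2}\,\mathcal K_{h+i\nu}(R_1)\,\mathcal K_{h+i\nu}(R_2)\,G^{\rm AdS}_{h+i\nu}(\rho). \tag{B.2}$$
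After smearing in $\xi$, this is (3.11) for ends on opposite sheets.

For ends on the same sheet we need two bounds. First, shift the contour in $K_{i\nu}(z)=\frac12\int du\,e^{-z\cosh u+i\nu u}$ by $i\,\mathrm{sgn}(\nu)\big[\frac\pi2-(1+|\nu|)^{-1}\big]$. This gives
$$|\partial_z^jK_{i\nu}(z)|\le{\rm const}\;e^{-\pi|\nu|/2}\Big(\frac{1+|\nu|}z\Big)^{j+1},\qquad z>0. \tag{B.3}$$
Second, by (B.1), $G^{\rm AdS}_{h+i\nu}$ is $e^{-i\nu\rho}$ times a function whose $\rho$-derivatives are all bounded by one fixed power of $1+|\nu|$. This holds locally uniformly for $\operatorname{Re}\rho>0$.

Both sides of (B.2) are therefore holomorphic for $\operatorname{Re}\rho>0$ and $|\operatorname{Im}\rho|<\pi$, and they agree there. Take the Pauli–Villars sum, and smear in $\operatorname{Re}\rho$ with a smooth function compactly supported in $(0,\infty)$. Integration by parts makes the $\nu$ integrand decay faster than any power, uniformly up to $\operatorname{Im}\rho=\pm\pi$.

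We may thus let $\rho\to\rho-i\sigma\pi$. The argument on the left becomes $R_1^2+R_2^2-2R_1R_2\xi-i\sigma0$. On the right, (B.1) gives
$$G^{\rm AdS}_\Delta(\rho-i\sigma\pi)=e^{i\pi\sigma\Delta}\,G^{\rm AdS}_\Delta(\rho).$$
The average over $\xi+as$ is a smearing of this type, so (3.11) follows.

Derivatives in $\xi$ act on the smearing function, and derivatives in $R$ are controlled by (B.3). At fixed $a$ and $L$, the integrand of (3.11) and its derivatives are therefore bounded by a rapidly decreasing function of $\nu$ times fixed powers of $R_j+R_j^{-1}$. Together with appendix A, this justifies the order of integration in (3.13).
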